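\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\newcommand*{\Z}{\mathbf{Z}}
\newcommand*{\Q}{\mathbf{Q}}
\newcommand*{\PP}{\mathbf{P}}
\newcommand*{\Kbar}{\overline{K}}
\newcommand*{\m}{\mathfrak{m}}
\newcommand*{\p}{\mathfrak{p}}
\newcommand*{\X}{\mathcal{X}}
\newcommand*{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Ramification of torsion packets in all residue characteristics}
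\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus at least two with good reduction over an absolutely unramified $p$-adic field. Coleman conjectured, and Minamide recently proved, that Galois-stable torsion packets on $X$ are unramified when $p\ge 5$. We settle the two remaining primes. For $p=2$, the only points that can ramify are hyperelliptic Weierstrass points. For $p=3$, a ramified point has ramification index exactly two and is a point of total ramification of a map $X\to\PP^1$ of degree three. Both exceptions occur in arbitrarily large genus. The proof treats all primes at once. It also applies to curves with arbitrary bad reduction, at points specializing to the smooth locus on a component of arithmetic genus at least two. As an application, we obtain a rationality theorem for division points on arithmetic surfaces over $\Z$.
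\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $W$ be its ring of Witt vectors, and put $K=W[1/p]$. Consider a smooth, proper, geometrically connected curve $X$ of genus $g\ge 2$ over $K$, with Jacobian $J$. Two points of $X(\Kbar)$ lie in the same \emph{torsion packet} if their difference has finite order in $J(\Kbar)$. We call $x\in X(\Kbar)$ a \emph{division point} if its packet is Galois-stable, that is, if $[\sigma x-x]$ is torsion for every $\sigma\in\Gal(\Kbar/K)$. When $X$ is embedded in $J$ using a rational base point, the division points are the points of $X$ having a nonzero integer multiple in $J(K)$. In particular, they include all torsion points on $X$. As $k$ is algebraically closed, a point is unramified exactly when it is $K$-rational.

In \cite[Conjecture B]{Coleman} (see also the errata in \cite{CKR}), Coleman predicted that Galois-stable torsion packets on a curve over a number field are unramified at every absolutely unramified prime of good reduction which does not divide $6$. He proved this when $p>2g$, and when the reduction is ordinary or superspecial. Tamagawa \cite{Tamagawa} treated curves with ordinary semistable Jacobian. Hoshi \cite{Hoshi} showed that if $p$ is odd and $J$ has good reduction, then every torsion point on $X$ becomes rational after multiplication by $p$. Building on Hoshi's work, Minamide \cite{Minamide} has now proved the conjecture:

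\begin{theorem}[Minamide]\label{Mthm}
If $p\ge 5$ and $J$ has good reduction, then every division point of $X$ is $K$-rational.
\end{theorem}

This leaves open what happens at the primes $2$ and $3$. We answer that question for curves with good reduction, as a special case of a theorem which puts no condition on the reduction type of $J$:

\begin{theorem}\label{main}
Let $p$ be any prime, let $\X$ be a proper, flat, normal model of $X$ over $W$, and let $x\in X(\Kbar)$ be a division point. Suppose that $x$ specializes to a smooth point $\bar x$ of $\X_k$ at which there are at least two gaps. Then exactly one of the following holds:
\begin{enumerate}
\item $x$ is $K$-rational.
\item $p=2$, the curve $X$ is hyperelliptic, and $x$ is a Weierstrass point which is not $K$-rational.
\item $p=3$, the field $K(x)$ is $K(\sqrt{-3})$, and $3x\sim 3x'$, where $x'\ne x$ is the conjugate of $x$.
\end{enumerate}
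\end{theorem}

An integer $n\ge 1$ is a \emph{gap} at $\bar x$ if no regular function on the scheme $\X_k-\{\bar x\}$ has a pole of order exactly $n$ at $\bar x$. There are at least two gaps whenever the reduced irreducible component through $\bar x$ has arithmetic genus at least two (Lemma \ref{gaps}). Thus, \emph{if $X$ has good reduction, Theorem \ref{main} applies to every division point.} In general the rest of $\X_k$ may be non-reduced and arbitrarily singular, and $J$ may need a wildly ramified extension to become semistable.

For smooth $\X$ and $p\ge5$, Theorem \ref{main} is contained in Theorem \ref{Mthm}, and only the proof is new. For smooth $\X$ and $p=3$, the relation $3x\sim 3\sigma x$ for torsion points follows from Hoshi's theorem; what we add is that there are only two conjugates. We have not found a result of this kind in the literature for $p=2$, or for Jacobians that are not semistable. Cases (2) and (3) both occur for curves over $\Q$ of arbitrarily large genus with good reduction at $p$ (Examples \ref{ex2} and \ref{ex3}).

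It follows that Coleman's conjecture holds with no restriction on the residue characteristic for all curves of gonality at least four, and at primes above $2$ for all non-hyperelliptic curves (Corollary \ref{numberfield}). Since Theorem \ref{main} allows every prime and does not need semistability, it can also be combined with Minkowski's discriminant bound. We show in Corollary \ref{overZ} that on an arithmetic surface over $\Z$ with geometrically integral fibers, a division point lying in the smooth locus is either a hyperelliptic Weierstrass point or is defined over $\Q(\sqrt{-3})$.

Let us outline the proof. On the residue disc of $\bar x$, the Abel map is a formal curve $\gamma(t)$ in the formal group of $\Pic^0_{\X/W}$. In \S\ref{formal} we use the Newton polygon of its logarithm to show that the parameter of a ramified division point is a root of an Eisenstein polynomial $f$. The use of Newton polygons of abelian integrals to locate ramified torsion points is due to Coleman \cite{Coleman}, and our control of their denominators is in the spirit of Honda \cite{Honda}.

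In \S\ref{ramification} we show that $[p^n]\gamma(t)$ is congruent to a constant modulo $f$, for an $n$ that can be read off from the polygon. We then differentiate this congruence, as Fontaine \cite{Fontaine} does for torsion points. An invariant differential vanishing to small order $j$ at $\bar x$ forces the reduction of $[p^n]\gamma$ to contain two monomials whose degrees differ by $j$. But this reduction is a power series in $t^{p^n}$, so $p^n$ divides $j$. In \S\ref{mainpf}, duality and the semigroup property of pole orders provide a differential with $j\in\{1,2\}$, and Theorem \ref{main} follows. The argument does not use the classification of finite flat group schemes, and it does not require the formal group to be $p$-divisible.

Our method says nothing about points specializing to singular points of $\X_k$, or to smooth points with exactly one gap. In particular, Theorem \ref{main} does not contain the part of Theorem \ref{Mthm} in which $J$ has good reduction but $X$ does not. We also make essential use of the fact that $p$ is a uniformizer of $W$.

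\bigskip
\noindent{\bf Conventions and Notation:}
The valuation $v$ on $\Kbar$ is normalized by $v(p)=1$, and $\m$ is the set of elements of positive valuation. The group $\Gal(\Kbar/K)$ acts trivially on the residue field $k$ of $\Kbar$. The valuation of a vector is the minimum of the valuations of its entries. For $A\in W[[t]]^d$, we write $\overline{A}$ for its reduction modulo $p$, and $\ord\overline{A}$ for the least $t$-adic order of an entry of $\overline{A}$; this is $\infty$ if $\overline{A}=0$. Linear equivalence, gonality and hyperellipticity are understood over an algebraic closure of the ground field.

\tableofcontents

\section{Formal curves and their logarithms}\label{formal}

This section determines the valuation and the degree of a ramified division point on a formal curve.

Fix a commutative formal group law $G$ over $W$ in variables $z=(z_1,\dots,z_d)$, and let
\[
\ell(z)=z+\sum_{|I|\ge2}a_Iz^I,\qquad a_I\in K^d,
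\]
be its logarithm \cite[\S1]{Honda}. The differentials of the entries of $\ell$ form a basis of the invariant differentials of $G$. Hence the Jacobian matrix $D\ell$ lies in $\mathrm{GL}_d(W[[z]])$, and $D\ell(0)$ is the identity. In particular $I_ia_I\in W^d$ for each $i$, and summing over $i$ gives
\begin{equation}\label{logcoeff}
v(a_I)\ge -v(|I|)\ge -\frac{|I|-1}{p-1}.
\end{equation}
Thus $\ell$ converges on $\m^d$ and defines a Galois-equivariant homomorphism $G(\m)\to\Kbar^d$. Moreover $v(\ell(a))=v(a)$ whenever $v(a)>1/(p-1)$, so a torsion point of valuation greater than $1$ is zero. The entries of $z-_Gz'$ lie in the ideal generated by the $z_i-z_i'$, and we conclude that for $a,a'\in G(\m)$,
\begin{equation}\label{separation}
\text{if $a-_Ga'$ is torsion and $v(a-a')>1$, then $a=a'$.}
\end{equation}
Finally, differentiating the identity $\ell([N](z))=N\ell(z)$ gives
\begin{equation}\label{chain}
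D\ell([N](z))\cdot D[N](z)=N\cdot D\ell(z).
\end{equation}

A \emph{formal curve} in $G$ is a vector $\gamma\in (tW[[t]])^d$. We fix one, and put
\[
\lambda(t):=\ell(\gamma(t))=\sum_{n\ge1}c_nt^n,\qquad m_i:=\ord\overline{[p^i]\gamma}\quad(i\ge0).
\]
The derivative $\lambda'$ lies in $W[[t]]^d$. The pullbacks along $\gamma$ of the invariant differentials of $G$ are the forms $(u\cdot\lambda')\,dt$ with $u\in W^d$.

\begin{lemma}\label{denominators}
For every $i\ge0$:
\begin{enumerate}
\item $\overline{[p^i]\gamma}$ lies in $k[[t^{p^i}]]^d$. In particular $p^i$ divides $m_i$ if $m_i$ is finite.
\item $m_{i+1}\ge p\,m_i$.
\item $v(c_n)>-i$ for $1\le n<m_i$, and $v(c_{m_i})=-i$ if $m_i$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=[p^i]\gamma$. By (\ref{chain}), $\beta'$ is divisible by $p^i$. So if the coefficient of $t^n$ in $\beta$ is nonzero modulo $p$, then $p^i$ divides $n$. This proves (1). Likewise $D[p]$ vanishes modulo $p$, so the reduction of $[p](z)$ is a series in $z_1^p,\dots,z_d^p$ without constant term. This gives (2).

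For (3), write $\beta=pA+B$ with $A\in(tW[[t]])^d$ and $B\in(t^{m_i}W[[t]])^d$. For $|I|\ge2$ we have
\[
a_I\beta^I\equiv p^{|I|}a_IA^I\pmod{t^{m_i+1}};
\]
if $m_i=\infty$ we take $B=0$, and this is an equality. By (\ref{logcoeff}), $v(p^{|I|}a_I)\ge |I|-v(|I|)\ge1$. Hence the coefficients of $p^i\lambda=\ell(\beta)$ in degrees at most $m_i$ are integral and congruent modulo $p$ to those of $\beta$, which is (3).
\end{proof}

\begin{definition}
The formal curve $\gamma$ is \emph{immersive} if $m_0=1$, or equivalently if $\lambda'(0)$ is nonzero modulo $p$. A \emph{division point} of $\gamma$ is an element $x\in\m$ such that $\gamma(\sigma x)-_G\gamma(x)$ is torsion for all $\sigma\in\Gal(\Kbar/K)$.
\end{definition}

\begin{proposition}\label{eisenstein}
Let $x$ be a division point of an immersive formal curve $\gamma$, and suppose that $m:=[K(x):K]$ is greater than $1$. Then $v(x)=1/m$, and there is an $l\ge1$ with $m_l$ finite such that
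\[
m=m_l\qquad\text{or}\qquad m=m_l-m_{l-1}.
\]
\end{proposition}

\begin{proof}
Since $\ell$ kills torsion, $\lambda(x)$ is Galois-invariant. Put $c_0:=-\lambda(x)\in K^d$, so that $\Lambda(t):=\sum_{n\ge0}c_nt^n$ vanishes at all conjugates of $x$. Let $s=v(x)>0$, and let $N$ be the set of $n\ge0$ at which $v(c_n)+ns$ is minimal. This set is finite, because $nc_n$ is integral. As $k$ is infinite, we can choose $u\in W^d$ with $v(u\cdot c_n)=v(c_n)$ for all $n\in N$. The dominant terms of the series $u\cdot\Lambda$ at $x$ are then those indexed by $N$. Since the series vanishes at $x$, the set $N$ has at least two elements.

Every positive $n\in N$ is one of the $m_i$. Indeed, put $i=\max(0,-v(c_n))$. Then $n\ge m_i$ and $v(c_n)\ge -i=v(c_{m_i})$, by Lemma \ref{denominators}(3) and the equality $m_0=1$. Minimality forces $n=m_i$. We may therefore write $\max N=m_l$. The series $u\cdot\Lambda$ has exactly $m_l$ zeros of valuation at least $s$, counted with multiplicity. So $m_l\ge m>1$, and $l\ge1$.

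For $1\le i\le l$ put $\Delta_i=m_i-m_{i-1}$. By Lemma \ref{denominators}(2) we have $\Delta_i\ge m_{i-1}$, so $\Delta_1<\dots<\Delta_l$ and $m_l\le 2\Delta_l$. In passing from $n=m_{i-1}$ to $n=m_i$, the quantity $v(c_n)+ns$ changes by $s\Delta_i-1$. As $m_l\in N$, we get $s\Delta_l\le1$, and hence $s\Delta_i<1$ for $i<l$. Consequently
\[
N\subseteq\{0,m_{l-1},m_l\}.
\]

Suppose first that $m_{l-1}\notin N$. Then $N=\{0,m_l\}$ and $s\Delta_l<1$. The number $sm_l=v(c_0)+l$ is a positive integer, and it is at most $2s\Delta_l<2$. So $s=1/\mu$ with $\mu:=m_l$.

Suppose next that $m_{l-1}\in N$. Then $s=1/\mu$ with $\mu:=\Delta_l$. If also $0\in N$, then $sm_{l-1}=v(c_0)+l-1$ is a positive integer which is at most $s\Delta_l=1$. In that case $m_{l-1}=\mu$ and $m_l=2\mu$, which forces $p=2$.

In all cases, then, $s=1/\mu$, and either $N$ consists of two integers differing by $\mu$, or $p=2$ and $N=\{0,\mu,2\mu\}$. It remains to prove that $m=\mu$. Certainly $m\ge\mu$, since $v(x)=1/\mu$.

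Choose $\varpi\in\Kbar$ with $\varpi^\mu=p$. After scaling, the series $(u\cdot\Lambda)(\varpi T)$ reduces to $T^aQ(T^\mu)$, where $a=\min N$ and $Q\in k[T]$ satisfies $Q(0)\ne0$. Either $Q$ is linear, or $p=2$ and $Q$ is quadratic with nonzero linear coefficient. In both cases $Q$ is separable. By Weierstrass preparation, for each $\xi\in k^\times$ the series $u\cdot\Lambda$ therefore has at most $\mu$ zeros $y$ of valuation $1/\mu$ such that $y^\mu/p$ reduces to $\xi$. Galois acts trivially on $k$, so all conjugates of $x$ give the same $\xi$. Hence $m\le\mu$.
\end{proof}

\section{Ramification and the vanishing of invariant differentials}\label{ramification}

We keep the notation of \S\ref{formal}, and show that a ramified division point restricts the orders to which invariant differentials can vanish along $\gamma$. We will use the following observation. If $v(x)=1/m$ and $A$ is a vector of series in $W[[t]]$, then
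\begin{equation}\label{readoff}
\min\bigl(v(A(x)),1\bigr)=\min\Bigl(\frac{\ord\overline{A}}{m},1\Bigr).
\end{equation}

\begin{theorem}\label{formalthm}
Let $x$ be a division point of an immersive formal curve $\gamma$, with $m=[K(x):K]>1$. Suppose that there is a $u\in W^d$ for which $j:=\ord\overline{u\cdot\lambda'}$ is finite and positive. Let $n$ be the least integer with $m_n\ge m$. Then $n\ge1$, the points $\gamma(\sigma x)-_G\gamma(x)$ are all killed by $p^n$, and one of the following holds:
\begin{enumerate}
\item $j\ge p^n$.
\item $p$ is odd, $m=m_n-m_{n-1}$, and $j\ge m_n-2m_{n-1}\ge(p-2)p^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $n\ge1$ because $m_0=1$. Let $l$ be as in Proposition \ref{eisenstein}. If $m=m_l$, then $n=l$. If $m=m_l-m_{l-1}$, then $m\ge m_{l-1}$; here $n=l-1$ if equality holds, and $n=l$ otherwise. In every case $m_n$ is finite, and
\begin{equation}\label{rdef}
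r:=m_n-m\quad\text{satisfies}\quad r\in\{0,m_{n-1}\}\quad\text{and}\quad r<m.
\end{equation}
Put $\beta=[p^n]\gamma$. We argue in three steps.

\medskip\noindent{\bf Step 1:} We show that $\beta(x)$ is $K$-rational. As $m_n\ge m$, we can write
\[
\beta=pA+b_mt^m+t^{m+1}B
\]
with $A\in(tW[[t]])^d$, $b_m\in W^d$ and $B\in W[[t]]^d$. At any conjugate of $x$, the first and last terms have valuation greater than $1$. Also $v(\sigma x^m-x^m)>1$, since $\sigma$ fixes the residue of the unit $x^m/p$. Hence $v(\beta(\sigma x)-\beta(x))>1$. But $\beta(\sigma x)-_G\beta(x)$ is torsion, so $\beta(\sigma x)=\beta(x)$ by (\ref{separation}). Thus $p^n$ kills $\gamma(\sigma x)-_G\gamma(x)$ for all $\sigma$, and $b:=\beta(x)$ lies in $(pW)^d$.

\medskip\noindent{\bf Step 2:} We differentiate at $x$. The matrix $D\ell(b)$ has entries in $W$ and is the identity modulo $p$. So the vector
\[
y(t):=D\ell(b)\cdot(\beta(t)-b)\in W[[t]]^d
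\]
satisfies $\overline{y}=\overline{\beta}$ and $y(x)=0$. Differentiating $\ell(\beta(t))=p^n\lambda(t)$ at $t=x$ gives $y'(x)=p^n\lambda'(x)$.

By Proposition \ref{eisenstein}, the minimal polynomial $f$ of $x$ is Eisenstein of degree $m$. Weierstrass division gives $y=fh$ with $h\in W[[t]]^d$, and therefore
\begin{equation}\label{key}
\overline{\beta}=t^m\,\overline{h}\qquad\text{and}\qquad h(x)=\frac{p^n}{f'(x)}\,\lambda'(x).
\end{equation}
The first equation shows that $\ord\overline{h}=r<m$, so $v(h(x))=r/m$ by (\ref{readoff}). Since $\gamma$ is immersive, $v(\lambda'(x))=0$. The second equation now gives $v(p^n/f'(x))=r/m$, and pairing it with $u$ yields
\begin{equation}\label{shift}
v(u\cdot h(x))=\frac rm+v(u\cdot\lambda'(x)).
\end{equation}

\medskip\noindent{\bf Step 3:} We compare orders of vanishing. Suppose first that $r+j<m$. Then $v(u\cdot\lambda'(x))=j/m$ by (\ref{readoff}), so $v(u\cdot h(x))=(r+j)/m<1$ by (\ref{shift}). Using (\ref{readoff}) again, we find that $\ord\overline{u\cdot h}=r+j$. By (\ref{key}),
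\[
\ord\overline{u\cdot\beta}=m+r+j=m_n+j.
\]
By Lemma \ref{denominators}(1), both $m_n$ and $m_n+j$ are divisible by $p^n$. So $p^n$ divides $j$, and (1) holds.

Suppose now that $j\ge m-r$. If $r=0$, then $j\ge m_n\ge p^n$ and (1) holds. Otherwise $r=m_{n-1}$ by (\ref{rdef}), and
\[
j\ge m-r=m_n-2m_{n-1}>0.
\]
If $p=2$, the positive integer $m_n-2m_{n-1}$ is divisible by $2^n$, so (1) holds once more. If $p$ is odd, then $m_n-2m_{n-1}\ge(p-2)m_{n-1}\ge(p-2)p^{n-1}$, which is (2).
\end{proof}

\begin{corollary}\label{smallj}
In the situation of Theorem $\ref{formalthm}$, suppose that $j\le2$. Then the points $\gamma(\sigma x)-_G\gamma(x)$ are killed by $p$, and either $p=2$, or $p=3$ and $m=2$.
\end{corollary}

\begin{proof}
In case (1) we have $p^n\le2$, so $p=2$ and $n=1$. In case (2) we have $(p-2)p^{n-1}\le2$, so $p=3$ and $n=1$. Then $m_1$ is a multiple of $3$ with $m_1-2\le2$. Hence $m_1=3$ and $m=m_1-m_0=2$.
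\end{proof}

\section{Proof of the main Theorem}\label{mainpf}

Throughout this section, $\X$ is a proper, flat, normal model of $X$ over $W$, and $\bar x$ is a smooth closed point of $\X_k$. To apply Corollary \ref{smallj}, we need a formal group receiving the residue disc of $\bar x$, together with a description of its invariant differentials.

The component of $\X_k$ through $\bar x$ has multiplicity one. By theorems of Raynaud \cite[Th\'eor\`emes 7.2.1 and 8.2.1]{Raynaud}, it follows that $\X$ is cohomologically flat over $W$ and that $P:=\Pic^0_{\X/W}$ is a separated $W$-group scheme; see also \cite[\S9.4, Theorem 2]{BLR}. It is smooth, with generic fiber $J$ and with $\Lie(P)=H^1(\X,\OO_\X)$ \cite[\S8.4]{BLR}.

Let $U$ be the open subscheme obtained from the smooth locus of $\X$ by removing the components of $\X_k$ which do not pass through $\bar x$. Lift $\bar x$ to a section $x_0\in U(W)$. The rule $y\mapsto\OO(y-x_0)$ defines a morphism $U\to\Pic_{\X/W}$ sending $x_0$ to the identity. Since $U$ has connected fibers, this is a morphism
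\[
\alpha:U\longrightarrow P.
\]

As $\X$ is normal of dimension two, it is Cohen--Macaulay. Its relative dualizing sheaf $\omega_{\X/W}$ restricts to $\Omega^1_{U/W}$ on $U$, and to the dualizing sheaf $\omega_{\X_k}$ on $\X_k$. We use two consequences of Grothendieck duality for a cohomologically flat model, in the form given in \cite[Proposition 3.3 and Corollary 3.4]{Cais}:
\begin{equation}\label{duality}
H^0(\X,\omega_{\X/W})\simeq H^1(\X,\OO_\X)^\vee,\qquad
H^0(\X,\omega_{\X/W})\otimes_Wk\simeq H^0(\X_k,\omega_{\X_k}).
\end{equation}
The first isomorphism extends Serre duality on the generic fiber.

\begin{lemma}\label{invariant}
The restriction to $U$ of any global section of $\omega_{\X/W}$ is the pullback along $\alpha$ of an invariant differential on $P$.
\end{lemma}

\begin{proof}
We argue as in \cite[\S4]{Cais}. The invariant differentials on $P$ form the module $\Lie(P)^\vee=H^1(\X,\OO_\X)^\vee$. So we have two maps from this module to $H^0(U,\Omega^1_{U/W})$: pullback along $\alpha$, and the duality (\ref{duality}) followed by restriction. On the generic fiber they agree up to sign, by the classical compatibility of the Abel map with Serre duality \cite[Theorem 5.1]{ColemanDuality}. As $H^0(U,\Omega^1_{U/W})$ is torsion-free, they agree up to sign over $W$.
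\end{proof}

\begin{lemma}\label{gaps}
Let $C$ be the reduced irreducible component of $\X_k$ through $\bar x$.
\begin{enumerate}
\item The number of gaps at $\bar x$ is at least the arithmetic genus of $C$.
\item If there are at least two gaps at $\bar x$, then $\omega_{\X_k}$ has a global section not vanishing at $\bar x$, and a global section vanishing there to order exactly $1$ or $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function on $\X_k-\{\bar x\}$ restricts to a function on $C-\{\bar x\}$ with the same pole order. So each gap of $C$ at $\bar x$ is a gap of $\X_k$. By Riemann--Roch, the number of gaps at a smooth point of an integral proper curve is its arithmetic genus. This proves (1).

The positive integers which are not gaps are closed under addition. If $1$ were among them there would be no gaps, and if both $2$ and $3$ were among them there would be at most one. So $1$ is a gap, and so is one of $2$ and $3$. Now consider the exact sequence
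\[
0\longrightarrow\OO_{\X_k}((n-1)\bar x)\longrightarrow\OO_{\X_k}(n\bar x)\longrightarrow k\longrightarrow0.
\]
It shows that $n$ is a gap exactly when $h^1(\OO(n\bar x))<h^1(\OO((n-1)\bar x))$. By Serre duality on the Cohen--Macaulay curve $\X_k$, this says that some global section of $\omega_{\X_k}$ vanishes at $\bar x$ to order exactly $n-1$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
The three cases exclude each other, so we may suppose that $x$ is not $K$-rational. Choose a parameter $t$ along $x_0$. It identifies the completed local ring of $\X$ at $\bar x$ with $W[[t]]$, and it identifies the points of $X(\Kbar)$ specializing to $\bar x$ with $\m$, compatibly with the Galois action. Let $G$ be a formal group law for the completion of $P$ along its identity section, and let $\gamma$ be the formal curve given by $\alpha$. Then
\[
\gamma(\sigma x)-_G\gamma(x)=[\sigma x-x]\qquad\text{in }G(\m)\subseteq J(\Kbar),
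\]
so $x$ is a division point of $\gamma$.

By (\ref{duality}) and Lemma \ref{invariant}, the two sections in Lemma \ref{gaps}(2) are, near $\bar x$, reductions of pullbacks of invariant differentials. The first shows that $\gamma$ is immersive. The second shows that the hypothesis of Theorem \ref{formalthm} holds with $j\in\{1,2\}$. By Corollary \ref{smallj}, we have $p\,\sigma x\sim p\,x$ for all $\sigma$, and either $p=2$, or $p=3$ and $[K(x):K]=2$.

If $p=2$, choose $\sigma$ with $\sigma x\ne x$. A function with divisor $2\sigma x-2x$ has degree two and a double pole at $x$. So $X$ is hyperelliptic and $x$ is a Weierstrass point. If $p=3$, then $K(x)=K(\sqrt{-3})$, because this is the only quadratic extension of $K$.
\end{proof}

\section{Examples and applications}\label{applications}

We first show that neither exceptional case of Theorem \ref{main} can be removed, even for curves with good reduction.

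\begin{example}\label{ex2}
For any $g\ge2$, the curve $y^2+y=u^{2g+1}$ has genus $g$ and good reduction at $2$. Its Weierstrass points are division points. The finite ones satisfy $u^{2g+1}=-1/4$, so for $p=2$ each has degree $2g+1$ over $K$. Thus the ramification index in case (2) is not bounded independently of $g$.
\end{example}

\begin{example}\label{ex3}
Let $p=3$, and consider the rational function
\[
\varphi(y)=\frac{y^3-3y-1}{y^2+y},\qquad \varphi'(y)=\frac{(y^2+y+1)^2}{(y^2+y)^2},
\]
which underlies the cubic fields of Shanks \cite{Shanks}. It defines a finite map $\PP^1_\Z\to\PP^1_\Z$ of degree three, \'etale away from $y^2+y+1=0$. If $\zeta$ is a primitive cube root of unity, then $\varphi$ is totally ramified at $\zeta$ and $\varphi(\zeta)=3\zeta$. Modulo $3$, its only branch point is $0$.

Let $R\in\Z[u]$ be monic of degree $r\ge2$ and separable modulo $3$. Let $\X\subset\PP^1_W\times\PP^1_W$ be the fiber product $\varphi(y)=R(u)$. At a point of $\X_k$ where $R(u)\ne0$, the projection to the $u$-line is \'etale. At a point where $R(u)=0$, the projection to the $y$-line is \'etale. So $\X$ is smooth over $W$. Its fibers have bidegree $(3,r)$, so they are connected of genus $g=2r-2$.

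The degree three map $u:X\to\PP^1$ is totally ramified at the $2r=g+2$ points with $y=\zeta^{\pm1}$ and $R(u)=3y$. These points form a Galois-stable set, and their differences are killed by $3$. They are therefore division points, and none of them is $K$-rational.
\end{example}

For $r\ge4$, this example has as many ramified division points as its genus allows:

\begin{corollary}\label{count}
Suppose that $X$ has good reduction. The total number of division points of $X$ which are not $K$-rational is at most $2g+2$ if $p=2$, and at most $g+2$ if $p=3$ and $g\ge5$. The second bound is attained for every even $g\ge6$.
\end{corollary}

\begin{proof}
For $p=2$ this is immediate from Theorem \ref{main}. For $p=3$, each such point is a point of total ramification of a map $X_{\Kbar}\to\PP^1$ of degree three. When $g\ge5$, the Castelnuovo--Severi inequality shows that such a map is unique up to automorphisms of $\PP^1$. Its ramification divisor has degree $2g+4$, so it has at most $g+2$ points of total ramification. Example \ref{ex3} gives equality.
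\end{proof}

We now pass to number fields.

\begin{corollary}\label{numberfield}
Let $X$ be a smooth, proper, geometrically connected curve of genus at least two over a number field $F$. Let $\p$ be a prime of $F$ which is unramified over the rational prime $p$ and at which $X$ has good reduction, and let $T\subset X(\overline F)$ be a Galois-stable torsion packet.
\begin{enumerate}
\item If $p=2$, every point of $T$ which is not a hyperelliptic Weierstrass point is unramified at $\p$.
\item If $p=3$, the ramification index of $F(T)/F$ at $\p$ is at most two. It is one unless $X_{\overline F}$ has a map of degree three to $\PP^1$.
\item If $X$ has gonality at least four, then $F(T)/F$ is unramified at $\p$, for every $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The completion $K$ of the maximal unramified extension of $F_\p$ is $W(\overline{\mathbf F}_p)[1/p]$, and its absolute Galois group is an inertia group at $\p$. Every point of $T$ is a division point of $X_K$. Apply Theorem \ref{main} to the smooth proper model, using Lemma \ref{gaps}(1). For (2), note that all ramified points are defined over the same quadratic extension of $K$.
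\end{proof}

The next statement uses Theorem \ref{main} at every prime, including the primes of bad reduction. We write $\overline{\Z}$ for the ring of all algebraic integers.

\begin{corollary}\label{overZ}
Let $\X$ be a proper flat $\Z$-scheme with geometrically integral fibers, whose generic fiber $X$ is a smooth curve of genus at least two. Let $x$ be a $\overline{\Z}$-point of the smooth locus of $\X$ whose torsion packet is stable under $\Gal(\overline\Q/\Q)$. Then one of the following holds:
\begin{enumerate}
\item $x\in X(\Q)$.
\item $X$ is hyperelliptic and $x$ is a Weierstrass point.
\item $\Q(x)=\Q(\sqrt{-3})$, and $3x\sim3x'$ for the conjugate $x'$ of $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume that (2) fails. For each prime $p$, the base change of $\X$ to $W(\overline{\mathbf F}_p)$ is normal, since its generic fiber is smooth and its closed fiber is reduced. The closed fiber is integral of arithmetic genus at least two, and all conjugates of $x$ specialize to smooth points of it. So Theorem \ref{main} applies to each of them.

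Let $L$ be the Galois closure of $\Q(x)$. Inertia at $p\ne3$ acts trivially on $L$, and so does the subgroup of inertia at $3$ which fixes $\sqrt{-3}$. Hence $L(\sqrt{-3})$ is everywhere unramified over $\Q(\sqrt{-3})$, and it has root discriminant $\sqrt3$. By Minkowski's bound, a number field of degree at least four has root discriminant greater than $2$. Therefore $L\subseteq\Q(\sqrt{-3})$. If $x$ is not rational, then it is ramified at $3$, and Theorem \ref{main} gives $3x\sim3x'$.
\end{proof}

For a curve in an arbitrary abelian scheme we no longer have $j\le2$, but Theorem \ref{formalthm} still bounds the order of the points $\sigma x-x$. The inequality $p\le2g$ below is the bound familiar from \cite{Coleman}.

\begin{corollary}\label{abelian}
Let $\mathcal A$ be an abelian scheme over $W$, and let $\X\subset\mathcal A$ be a smooth closed relative curve with geometrically connected fibers of genus $g\ge2$. Suppose that the Gauss map of $\X_k\subset\mathcal A_k$ is not constant. Let $x\in\X(\Kbar)$ be a point which is not $K$-rational, such that $\sigma x-x$ is torsion in $\mathcal A$ for all $\sigma\in\Gal(\Kbar/K)$. Then $p\le2g$, and all the points $\sigma x-x$ are killed by a power $p^n\le6(g-1)$.
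\end{corollary}

\begin{proof}
Lift the specialization $\bar x$ of $x$ to $x_0\in\X(W)$. Translating by $-x_0$ and completing, we obtain an immersive formal curve with division point $x$. By hypothesis, the invariant differentials of $\mathcal A_k$ restrict to a space of dimension at least two on $\X_k$. Some nonzero member of this space vanishes at $\bar x$, to an order $j\le2g-2$. Theorem \ref{formalthm} gives either $p^n\le j$, or $p\ge3$ and $(p-2)p^{n-1}\le j$. In both cases $p\le j+2$ and $p^n\le3j$.
\end{proof}

\end{document}
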